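\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks
\def\R{\mathbb{R}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\E{\mathbb{E}}\def\PP{\mathbb{P}}
\def\TT{\mathcal{T}}\def\OO{\mathcal{O}}\def\FF{\mathcal{F}}
\def\Tr{\operatorname{Tr}}
\def\bz{\mathbf{z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Exel crossed products without expansion]{Phase transition on Exel crossed products\\ associated to non-expanding matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer matrix $A$ with $|\det A|\geq 2$ gives a covering $\sigma$ of $\T^d$. A unital transfer operator $L$ for $\sigma$ has a weight $g$, and when $g>0$ this weight defines a dynamics on the Exel crossed product and on its Toeplitz extension. We find the KMS states for every such $A$ and every positive $g$ with square-summable variation. In particular, the crossed product has a unique KMS state if and only if $\sigma$ is exact. So Keane's uniqueness theorem for $g$-measures remains true when $A$ has eigenvalues inside the unit disc. For H\"older weights we also prove that the weighted preimages of every point equidistribute, in the strong Ces\`aro sense, at a polynomial rate. The contraction of inverse branches used in the classical proofs is replaced by an entropy inequality.
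\end{abstract}

\maketitle

\section{Introduction}

The Toeplitz algebra of an irreversible dynamical system usually has a large and easily described simplex of KMS states at each low temperature. The delicate states are those at the critical temperature. They live on the Exel crossed product, and finding them is a problem about the eigenmeasures of a transfer operator \cite{e2,ln,ahr}. For expanding maps this problem is solved by the theorems of Ruelle, Keane and Walters \cite{ru,ke,wa}, and the uniqueness theorems for KMS states in \cite{e3,kr} rest on that solution. Here we solve it for a natural class of maps which contract in some directions.

Our starting point is the work of Laca, Raeburn and Ramagge \cite{lrr} on the covering $\sigma$ of $\T^d$ given by an integer matrix $A$. They study the gauge action, which gives all the preimages of a point the same weight, and find a phase transition at $\beta=\log|\det A|$. The critical state is unique when $A$ is a dilation matrix, and more generally when $\bigcap_k(A^t)^k\Z^d=\{0\}$; we then say that $A$ is \emph{exact}. For example, $\big(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\big)$ is exact, but has the eigenvalue $2-\sqrt2<1$. Their proof is a calculation with characters which needs constant weights, and the classical proofs for variable weights need a dilation matrix. We show that both hypotheses can be dropped at once.

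To state our results, we fix $A\in M_d(\Z)$ with $N:=|\det A|\geq 2$. A \emph{weight} is a continuous function $g:\T^d\to(0,1)$ such that the transfer operator
\[
L(f)(x)=\sum_{\sigma y=x}g(y)f(y)
\]
is unital. A \emph{$g$-measure} is a probability measure $\mu$ with $L^*\mu=\mu$. We assume throughout that the modulus of continuity $\omega$ of $g$ satisfies
\begin{equation}\label{dini}
\int_0^1\omega(t)^2\,\frac{dt}{t}<\infty.
\end{equation}
This holds for every H\"older weight. It is the square-summability condition which Johansson and \"Oberg \cite{jo} introduced for shifts, where the exponent $2$ cannot be increased \cite{bhs}.

Let $M_L$ be the bimodule $C(\T^d)$ with $f_1\cdot\xi\cdot f_2=f_1\xi\,(f_2\circ\sigma)$ and $\langle\xi,\eta\rangle=L(\bar\xi\eta)$. The Exel crossed product is the Cuntz-Pimsner algebra $\OO(M_L)$, and its Toeplitz extension is $\TT(M_L)$. Multiplication by $(Ng)^{1/2}$ identifies $M_L$ with the bimodule of \cite{lrr}, so the algebras do not depend on $g$. What depends on $g$ is the dynamics $\gamma$, which fixes $C(\T^d)$ and satisfies
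\[
\gamma_t(i_{M_L}(\xi))=i_{M_L}(g^{-it}\xi)\quad\text{for $\xi\in M_L$.}
\]
When $g\equiv 1/N$ this is the gauge action, rescaled to put the critical inverse temperature at $1$. Finally, we set
\[
K:=\overline{\textstyle\bigcup_k\ker\sigma^k},\qquad Y:=\T^d/K,
\]
and write $\pi:\T^d\to Y$ for the quotient map. We will see that $\sigma$ induces an automorphism $\sigma_Y$ of $Y$. The annihilator of $K$ is $\bigcap_k(A^t)^k\Z^d$, so $Y=\{0\}$ precisely when $A$ is exact.

\begin{thm}\label{summary}
Suppose that $A\in M_d(\Z)$ has $|\det A|\geq 2$, that $g$ is a weight satisfying \eqref{dini}, and that $\beta\in(0,\infty)$.

\smallskip
\textnormal{(a)} If $\beta<1$, then $(\TT(M_L),\gamma)$ has no KMS$_\beta$ states.

\smallskip
\textnormal{(b)} If $\beta>1$, then the KMS$_\beta$ simplex of $(\TT(M_L),\gamma)$ is affinely homeomorphic to the simplex $P(\T^d)$ of probability measures, and none of these states factors through $\OO(M_L)$.

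\smallskip
\textnormal{(c)} Every KMS$_1$ state factors through $\OO(M_L)$, and restriction to $C(Y)$ is an affine homeomorphism of the KMS$_1$ simplex onto the simplex of $\sigma_Y$-invariant probability measures. In particular, $(\OO(M_L),\gamma)$ has a unique KMS state if and only if $A$ is exact.

\smallskip
\textnormal{(d)} Every KMS$_1$ state is a weak* limit of KMS$_\beta$ states as $\beta\to1+$.
\end{thm}

Parts (a) and (b) follow quickly from the general theory in \cite{ln}. Part (d) answers a question raised for the gauge action in \cite[\S7.1]{lrr}. The substance is in part (c), which comes from the first half of our second theorem.

\begin{thm}\label{keane}
Suppose that $A$ and $g$ are as in Theorem~\ref{summary}.

\smallskip
\textnormal{(a)} Every $\sigma_Y$-invariant probability measure is the image under $\pi$ of exactly one $g$-measure. In particular, if $A$ is exact, then there is a unique $g$-measure $\mu$.

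\smallskip
\textnormal{(b)} If $A$ is exact and $g$ is H\"older, then $\mu$ is the equilibrium state for $\log g$, and there exists $\delta>0$ with the following property. For every H\"older function $f$ there is a constant $C$ such that
\[
\frac1n\sum_{j=0}^{n-1}\Big|L^j(f)(x)-\int f\,d\mu\Big|\leq Cn^{-\delta}\quad\text{for all $x\in\T^d$ and $n\geq1$.}
\]
\end{thm}

The first assertion of (b) extends a theorem of Ledrappier for shifts \cite{le}. For hyperbolic endomorphisms, Mihailescu \cite{mi} has described the distribution of weighted preimages on average over the starting point, and Janeiro and Saghin \cite{js} have studied inverse SRB measures on surfaces. For uniqueness of $g$-measures we have to control every starting point, including those in very thin sets.

A $g$-measure is a stationary measure for the random walk which moves from $x$ to a preimage $y$ with probability $g(y)$. The difficulty is that this walk magnifies the stable direction of $A$, so that fine irregularities of a measure are blown up instead of being forgotten. Our observation is that the random choices made during $k$ steps also disturb the position at scales much finer than those which influence the choices. This destroys a fixed proportion of the entropy deficit at those scales (Proposition~\ref{mainineq}), and for a stationary measure it follows that the deficit is bounded. A Hopf argument then gives uniqueness. The idea of gaining entropy from an independent summand comes from Lindenstrauss, Meiri and Peres \cite{lmp} and Hochman \cite{ho}, and our use of the groups $\ker\sigma^k$ is in the spirit of Host \cite{host}.

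We leave two questions open. We do not know whether $L^j(f)$ converges along the full sequence, as it does for dilation matrices. And we use $L(1)=1$ in an essential way, so we do not treat the dynamics in which $-\log g$ is replaced by an arbitrary positive function.

After fixing notation, we translate Theorem~\ref{summary} into measure theory in \S\ref{sec-char}. In \S\ref{sec-exact} we describe the geometry of $K$, and in \S\ref{sec-entropy} we prove the entropy inequality. We finish the proof of Theorem~\ref{summary} in \S\ref{sec-crit}, and obtain the rate of convergence in \S\ref{sec-rate}. In \S\ref{sec-BS} we apply the same method to bimodules of Baumslag-Solitar type, and hence to random multiplication by $3/2$.

\section{Notation and conventions}

\subsection{Tori} We write $\T^d=\R^d/\Z^d$ additively, and add vectors in $\R^d$ to points of $\T^d$ without comment. The Haar probability measure on $K$ is $m$. The letter $C$ denotes positive constants which may change from line to line; they depend only on $A$ and $g$, and in \S\ref{sec-rate} also on $f$.

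\subsection{Walks} A \emph{path} from $x$ is a sequence $(x_j)_{j\geq0}$ with $x_0=x$ and $\sigma x_j=x_{j-1}$. Given weights $h_1,h_2,\dots$, we obtain a probability measure $\PP_x$ on paths from $x$ by choosing $x_j$ among the preimages of $x_{j-1}$ with probability $h_j(x_j)$. Unless we say otherwise, every $h_j$ is $g$. Then $x_n=y$ with probability $g_n(y):=\prod_{j<n}g(\sigma^jy)$, and if $x_0$ has law $\nu$, then $x_n$ has law $L^{*n}\nu$. Since $L(f\circ\sigma)=f$, every $g$-measure is $\sigma$-invariant.

\subsection{Entropy} We write $H(\lambda\,\|\,\lambda')$ for relative entropy and $I(X;Z\,|\,\FF)$ for conditional mutual information. We use their standard properties, including the chain rules, convexity and the data-processing inequality \cite{gray}.

Suppose that $X$ is a random point of $\T^d$ and that $\pi X$ is measurable with respect to a $\sigma$-algebra $\FF$. The conditional law $\lambda$ of $X$ given $\FF$ is then carried by a coset of $K$, and $\lambda*m$ is the uniform measure on that coset. We define the \emph{deficit}
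\[
\Delta(X\,|\,\FF):=\E\,H(\lambda\,\|\,\lambda*m)\geq0.
\]
In all our applications the conditional laws have uniformly bounded densities, so the deficits are finite. The following rules are immediate from the definitions.
\begin{itemize}
\item[(D1)] $\Delta(X\,|\,\FF,Z)=\Delta(X\,|\,\FF)+I(X;Z\,|\,\FF)$. In particular, conditioning increases the deficit.
\item[(D2)] Adding an $\FF$-measurable point to $X$ does not change $\Delta(X\,|\,\FF)$.
\item[(D3)] If $X$ lies in an $\FF$-measurable translate of $S\subset K$, then $\Delta(X\,|\,\FF)\geq-\log m(S)$, with equality when $X$ is conditionally uniform on that translate.
\item[(D4)] If $\zeta$ is uniform on $\ker\sigma$ and independent of $(X,\FF)$, then $\Delta(X+\zeta\,|\,\FF)=\Delta(\sigma X\,|\,\FF)$.
\end{itemize}
For (D4), note that the density of $X+\zeta$ is the density of $\sigma X$ composed with $\sigma$.

\section{A characterisation of KMS states}\label{sec-char}

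For $\beta>0$ we put $L_\beta(f)(x):=\sum_{\sigma y=x}g(y)^\beta f(y)$, so that $L_1=L$.

\begin{prop}\label{charKMS}
For $\beta\in(0,\infty)$, restriction to $C(\T^d)$ is an affine homeomorphism of the KMS$_\beta$ simplex of $(\TT(M_L),\gamma)$ onto $\{\mu\in P(\T^d):L_\beta^*\mu\leq\mu\}$. The state corresponding to $\mu$ factors through $\OO(M_L)$ if and only if $L_\beta^*\mu=\mu$.
\end{prop}

\begin{proof}
We use Theorems 2.1 and 2.5 of \cite{ln}. They concern the dynamics induced by a group $e^{itD}$ of unitary bimodule maps, and apply in particular when $D$ is positive and invertible. They say that restriction is a bijection from the KMS$_\beta$ states of the Toeplitz algebra onto the tracial states $\mu$ of the coefficient algebra such that $\Tr_\mu(fe^{-\beta D})\leq\mu(f)$ for all $f\geq0$. If the left action is by compact operators, then the state factors through the Cuntz-Pimsner algebra exactly when equality holds. Here $\Tr_\mu(T)=\sum_i\mu(\langle\xi_i,T\xi_i\rangle)$ for any finite Parseval frame $\{\xi_i\}$.

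In our case $D$ is multiplication by $-\log g>0$. If $\{\rho_i\}$ is a finite partition of unity such that $\sigma$ is injective on the support of each $\rho_i$, then the $\xi_i:=(\rho_i/g)^{1/2}$ form a Parseval frame, and
\[
\Tr_\mu(fe^{-\beta D})=\sum_i\int L(\rho_ifg^{\beta-1})\,d\mu=\int L_\beta(f)\,d\mu.
\]
Restriction is continuous and affine and the KMS$_\beta$ simplex is compact, so the result follows.
\end{proof}

\begin{proof}[Proof of parts \textnormal{(a)} and \textnormal{(b)} of Theorem~\ref{summary}]
If $\beta<1$, then $L_\beta(1)>1$, and no $\mu\in P(\T^d)$ satisfies $L_\beta^*\mu\leq\mu$. If $\beta>1$, then $\|L_\beta\|<1$, so $L_\beta^*$ has no fixed point in $P(\T^d)$, and $Z_\beta:=\sum_{n\geq0}L_\beta^n(1)$ is continuous and at least $1$. The map $\nu\mapsto\sum_{n\geq 0}L_\beta^{*n}(Z_\beta^{-1}\nu)$ is then an affine homeomorphism of $P(\T^d)$ onto the set in Proposition~\ref{charKMS}, with inverse $\mu\mapsto Z_\beta(\mu-L_\beta^*\mu)$.
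\end{proof}

Since $L^*$ preserves total mass, $L^*\mu\leq\mu$ implies $L^*\mu=\mu$. Thus the KMS$_1$ states all factor through $\OO(M_L)$, and they correspond to the $g$-measures.

\section{The exact part of an integer matrix}\label{sec-exact}

We factor the characteristic polynomial of $A$ as $\chi_1\chi_2$, where $\chi_1$ is the product of the monic irreducible factors in $\Z[t]$ with constant term $\pm1$, counted with multiplicity. Then $E:=\ker\chi_2(A)$ is a rational subspace of $\R^d$, and its dimension $r$ is positive because $N\geq2$. We choose a basis of the lattice $\Lambda:=E\cap\Z^d$, and let $M\in M_r(\Z)$ be the matrix of $A|_E$. It has characteristic polynomial $\chi_2$ and $|\det M|=N$.

\begin{prop}\label{structure}
\textnormal{(a)} Every nonzero $\xi\in(M^t)^k\Z^r$ satisfies $|\xi|\geq C^{-1}2^{k/r}$.

\smallskip
\textnormal{(b)} We have $K=E/\Lambda$, and $\sigma$ induces an automorphism of $Y$.

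\smallskip
\textnormal{(c)} No eigenvalue of $M$ has modulus $1$, so $E$ is the direct sum of a stable subspace $E^s$ and an unstable subspace $E^u$. The image of $E^u$ is dense in $K$.
\end{prop}

\begin{proof}
Write $\xi=(M^t)^k\eta$, and let $s\leq r$ be the dimension of the span of the vectors $(M^t)^i\eta$. Up to sign, the determinant of $M^t$ on this span is the constant term of a nonconstant monic divisor of $\chi_2$ in $\Z[t]$, and hence has modulus at least $2$. Since $\eta\wedge M^t\eta\wedge\dots\wedge(M^t)^{s-1}\eta$ is a nonzero integer vector, we have
\[
2^k\leq|\xi\wedge M^t\xi\wedge\dots\wedge(M^t)^{s-1}\xi|\leq C|\xi|^r,
\]
which is (a).

The map induced by $A$ on $\R^d/E$ has characteristic polynomial $\chi_1$, so $\sigma$ induces an automorphism of $\T^d/(E/\Lambda)$. Thus every $\ker\sigma^k$ lies in $E/\Lambda$. The characters of $E/\Lambda$ which kill $\ker\sigma^k$ form the group $(M^t)^k\Z^r$, and by (a) these groups have trivial intersection. This gives (b).

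If an eigenvalue $\lambda$ of $M$ had modulus $1$, then $\lambda^{-1}=\bar\lambda$ would be an algebraic integer, and the minimal polynomial of $\lambda$ would have constant term $\pm1$. This contradicts the definition of $\chi_2$. Finally, if $\xi\in\Z^r$ annihilates $E^u$, then the integer vectors $(M^t)^n\xi$ tend to $0$, and hence $\xi=0$.
\end{proof}

We choose norms on $E^s$ and $E^u$ and a number $\theta\in(0,1)$ such that $A|_{E^s}$ and $A^{-1}|_{E^u}$ have norm at most $\theta$. Let $B^s\subset E^s$ and $B^u\subset E^u$ be closed balls about $0$, and define the boxes
\[
\Omega_n:=A^nB^s+B^u\quad\text{for $n\geq0$.}
\]
They are convex and symmetric, and they decrease to $B^u$. We take the balls so small that $2\Omega_0$ injects into $K$, and we identify subsets of $2\Omega_0$ with their images. With $\kappa:=-\log|\det(A|_{E^s})|\geq0$, we have
\[
v_n:=-\log m(\Omega_n)=\kappa n+v_0.
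\]
We also have $A^{-k}\Omega_k\subset\Omega_0$, and
\begin{equation}\label{shadow}
|A^{-j}w|\leq C(\theta^j+\theta^{k-j})\quad\text{for $w\in\Omega_k$ and $0\leq j\leq k$.}
\end{equation}

\begin{lemma}\label{spread}
There is an integer $R\geq1$ with the following property. If $\ell\geq1$, $k\geq R\ell$ and $V$ is uniform on $\Omega_\ell$, then the law of $\sigma^kV$ has density at most $2^r$ with respect to $m$.
\end{lemma}

\begin{proof}
The covering radius of a lattice in $\R^r$, multiplied by the length of a shortest nonzero vector of the dual lattice, is bounded by a constant depending only on $r$ \cite{ban}. So Proposition~\ref{structure}(a) implies that the Voronoi cell $F$ of $A^{-k}\Lambda$ has diameter at most $C2^{-k/r}$. The box $\Omega_\ell$ contains a ball of radius $e^{-C\ell}$, so we can choose $R$ such that $F\subset\Omega_\ell$ whenever $k\geq R\ell$.

For $y\in K$, the points $v\in\Omega_\ell$ with $\sigma^kv=y$ lie in one coset of $A^{-k}\Lambda$. The sets $v+F$ have measure $N^{-k}$, have disjoint interiors, and lie in $2\Omega_\ell$. Hence the density at $y$ is
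\[
\frac{N^{-k}\,\#\{v\in\Omega_\ell:\sigma^kv=y\}}{m(\Omega_\ell)}\leq\frac{m(2\Omega_\ell)}{m(\Omega_\ell)}=2^r.\qedhere
\]
\end{proof}

Next we compare walks from nearby points. For $w\in\R^d$, let $\PP_x^w$ be the law of $(x_j-A^{-j}w)_{j\geq0}$ when $(x_j)$ has law $\PP_{x+w}$. It is a measure on paths from $x$, and is the walk with weights $y\mapsto h_j(y+A^{-j}w)$.

\begin{lemma}\label{compare}
Suppose that the weights $h_j$ belong to a fixed finite set of weights satisfying \eqref{dini}.

\smallskip
\textnormal{(a)} If $w\in\Omega_k$, then the restrictions to the first $k$ steps satisfy $H(\PP_x^w\,\|\,\PP_x)\leq C$, where $C$ depends only on $A$ and the finite set.

\smallskip
\textnormal{(b)} If $w\in E^u$, then $\PP_x^w$ is absolutely continuous with respect to $\PP_x$.
\end{lemma}

\begin{proof}
Let $\omega$ be the maximum of the moduli of continuity of the given weights. Probability vectors satisfy $H(p\,\|\,p')\leq\sum_i(p_i-p'_i)^2/p_i'$, and the weights are bounded away from $0$. So the chain rule bounds the relative entropy on the first $k$ steps by $C\sum_{j=1}^k\omega(|A^{-j}w|)^2$. Condition \eqref{dini} implies that $\sum_{j\geq0}\omega(a\theta^j)^2<\infty$ for every $a>0$, and hence (a) follows from \eqref{shadow}. For $w\in E^u$ the bound is independent of $k$, so the relative entropy on infinite paths is finite, and this gives (b).
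\end{proof}

\section{An entropy inequality}\label{sec-entropy}

We write $u_n$ for the uniform probability measure on $\Omega_n$. For $\nu\in P(\T^d)$ we define
\[
D_n(\nu):=H(\nu*u_n\,\|\,\nu*m).
\]
If $x$ and $U$ are independent with laws $\nu$ and $u_n$, then $D_n(\nu)=\Delta(x+U\,|\,\pi x)$, and hence $0\leq D_n(\nu)\leq v_n$. This number measures how far $\nu$ is from being uniform along $E^s$, down to the scale of $\Omega_n$. We put $c:=\frac N2\min g$, so that $0<c\leq\frac12$.

\begin{prop}\label{mainineq}
For every $\nu\in P(\T^d)$, $k\geq0$ and $\ell\geq1$, we have
\begin{equation}\label{weak}
D_\ell(L^{*k}\nu)\leq D_{k+\ell}(\nu)-D_k(\nu)+C.
\end{equation}
If $k\geq R\ell$, then
\begin{equation}\label{strong}
(1+c)D_\ell(L^{*k}\nu)\leq D_{k+\ell}(\nu)-D_k(\nu)+C.
\end{equation}
\end{prop}

To prove this we use Doeblin's device of splitting off a uniform part of the transition probabilities. The function $g':=(g-c/N)/(1-c)$ is a weight satisfying \eqref{dini}, and $g=c\cdot\frac1N+(1-c)g'$. We take independent random variables
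\[
x_0\sim\nu,\qquad U\sim u_k,\qquad V\sim u_\ell,\qquad\tau_1,\dots,\tau_k\in\{0,1\},
\]
where each $\tau_j$ equals $1$ with probability $c$. Given all of these, we run a walk $x_1,\dots,x_k$ from $x_0$, using the weight $1/N$ at step $j$ if $\tau_j=1$, and the weight $g'$ otherwise. Then $x_k$ has law $L^{*k}\nu$ and is independent of $V$. We define
\[
z_j:=x_j+A^{-j}U,\qquad W:=V-A^{-k}U\in2\Omega_0.
\]
Then $(z_j)$ is a path, and
\begin{equation}\label{split}
x_k+V=z_k+W.
\end{equation}
We think of $z_0$ as a coarse observation of $x_0$, and of $W$ as the fine part of $x_0$, magnified by $A^{-k}$ and then blurred. Our first lemma estimates the deficit of this fine part.

\begin{lemma}\label{fine}
We have $\Delta(W\,|\,z_0)\leq D_{k+\ell}(\nu)-D_k(\nu)+C$.
\end{lemma}

\begin{proof}
Let $U'\sim u_{k+\ell}$ be independent of everything else. Since $\pi z_0=\pi x_0$, the chain rule gives
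\begin{equation}\label{chain}
I(x_0;x_0+U'\,|\,\pi x_0)\leq I(x_0;z_0\,|\,\pi x_0)+I(x_0;W\,|\,z_0)+I(x_0;x_0+U'\,|\,z_0,W).
\end{equation}
The pair $(x_0,z_0)$ determines $U$. So by (D1) and (D3), the first three terms in \eqref{chain} are
\[
v_{k+\ell}-D_{k+\ell}(\nu),\qquad v_k-D_k(\nu)\qquad\text{and}\qquad v_\ell-\Delta(W\,|\,z_0).
\]
For the last term, write $W^s$ for the component of $W$ in $E^s$. The stable component of $U$ is $A^k(V^s-W^s)$ and its unstable component is in $B^u$, so $x_0=z_0-U$ belongs to $z_0+A^kW^s+\Omega_{k+\ell}$. Thus $x_0+U'$ lies in a translate of $2\Omega_{k+\ell}$ determined by $(z_0,W)$, and (D1) and (D3) show that the last term is at most $r\log2$. Since $v_k+v_\ell-v_{k+\ell}=v_0$, the lemma follows.
\end{proof}

The second lemma says that the sum \eqref{split} reveals information about the path in proportion to the deficit of $W$. We write $\bz:=(z_1,\dots,z_k)$, and $\FF$ for the $\sigma$-algebra generated by $z_0$ and $\tau_1,\dots,\tau_k$.

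\begin{lemma}\label{gain}
We have $I(\bz;z_k+W\,|\,\FF)\geq c\big(\Delta(W\,|\,z_0)-\Delta(\sigma^kW\,|\,z_0)\big)$.
\end{lemma}

\begin{proof}
Let $\FF_j$ be generated by $\FF$ and $z_1,\dots,z_{j-1}$. Since $\sigma^{k-j}(z_k+W)=z_j+\sigma^{k-j}W$, the chain rule and the data-processing inequality give
\begin{equation}\label{levels}
I(\bz;z_k+W\,|\,\FF)=\sum_{j=1}^kI(z_j;z_k+W\,|\,\FF_j)\geq\sum_{j=1}^kI(z_j;z_j+\sigma^{k-j}W\,|\,\FF_j).
\end{equation}
We fix $j$, write $X:=\sigma^{k-j}W$, and condition on the event $\{\tau_j=1\}$. This event belongs to $\FF_j$, has probability $c$, and is independent of $(z_0,W)$. On it, $z_j$ is a uniformly chosen preimage of $z_{j-1}$. So $z_j$ is the sum of an $\FF_j$-measurable point and a variable $\zeta$ which is uniform on $\ker\sigma$ and independent of $(\FF_j,W)$. Because $\zeta$ is independent of $\FF_j$, we have, for the conditioned probability,
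\[
I(\zeta;\zeta+X\,|\,\FF_j)=I\big(\zeta;(\zeta+X,\FF_j)\big)\geq I\big(\zeta;(\zeta+X,z_0)\big)=I(\zeta;\zeta+X\,|\,z_0).
\]
By (D1), (D2) and (D4), the right-hand side is $\Delta(X\,|\,z_0)-\Delta(\sigma X\,|\,z_0)$. The event $\{\tau_j=0\}$ makes a nonnegative contribution, so the $j$th term on the right of \eqref{levels} is at least
\[
c\big(\Delta(\sigma^{k-j}W\,|\,z_0)-\Delta(\sigma^{k-j+1}W\,|\,z_0)\big).
\]
These terms telescope.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainineq}]
Given $\FF$, $U$ and $V$, the path $\bz$ has law $\PP_{z_0}^{-U}$, for weights in $\{1/N,g'\}$ determined by the $\tau_j$. The measure $\PP_{z_0}$ for the same weights is $\FF$-measurable, so Lemma~\ref{compare}(a) gives
\[
I(W;\bz\,|\,\FF)\leq I\big((U,V);\bz\,|\,\FF\big)\leq\E\,H(\PP_{z_0}^{-U}\,\|\,\PP_{z_0})\leq C.
\]
Now $\pi x_k=\sigma_Y^{-k}\pi z_0$ is $\FF$-measurable, and $\Delta(W\,|\,\FF)=\Delta(W\,|\,z_0)$ because the $\tau_j$ are independent of $(z_0,W)$. So \eqref{split}, (D1) and (D2) give
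\begin{align*}
D_\ell(L^{*k}\nu)&\leq\Delta(z_k+W\,|\,\FF)\\
&=\Delta(W\,|\,\FF,\bz)-I(\bz;z_k+W\,|\,\FF)\\
&\leq\Delta(W\,|\,z_0)+C-I(\bz;z_k+W\,|\,\FF).
\end{align*}
Dropping the last term and using Lemma~\ref{fine} gives \eqref{weak}. If $k\geq R\ell$, then Lemma~\ref{spread} implies that
\[
\Delta(\sigma^kW\,|\,z_0)\leq\Delta(\sigma^kW\,|\,z_0,U)=\Delta(\sigma^kV)\leq r\log2.
\]
So Lemma~\ref{gain} gives $D_\ell(L^{*k}\nu)\leq(1-c)\Delta(W\,|\,z_0)+C$. Since $(1+c)(1-c)\leq1$, another application of Lemma~\ref{fine} gives \eqref{strong}.
\end{proof}

\begin{cor}\label{bounded}
If $\mu$ is a $g$-measure, then $D_\ell(\mu)\leq C$ for all $\ell\geq1$.
\end{cor}

\begin{proof}
Let $s:=\limsup_nD_n(\mu)/n$, which lies in $[0,\kappa]$. We fix $\ell$ and add the inequalities \eqref{strong} for $\nu=\mu$ and $k=i\ell$ with $R\leq i<J$. This gives
\[
(J-R)\big((1+c)D_\ell(\mu)-C\big)\leq D_{J\ell}(\mu).
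\]
Dividing by $J$ and letting $J\to\infty$ shows that $(1+c)D_\ell(\mu)\leq s\ell+C$. Hence $(1+c)s\leq s$, so $s=0$ and $D_\ell(\mu)\leq C$.
\end{proof}

\section{KMS states for $\beta=1$}\label{sec-crit}

We call a Borel set $S\subset\T^d$ \emph{saturated} if $S+E^u=S$. A $g$-measure $\mu$ may well be singular with respect to $\mu*m$, but saturated sets cannot tell the two apart.

\begin{prop}\label{saturated}
If $\mu$ is a $g$-measure and $S$ is saturated, then $\mu(S)=(\mu*m)(S)$.
\end{prop}

\begin{proof}
Put $\lambda:=\mu*m$, and suppose first that $\lambda(S)=0$. Let $Q$ be a compact subset of $S$. The compact sets $Q+\Omega_n$ decrease to $Q+B^u\subset S$, so $\lambda(Q+\Omega_n)\to0$. On the other hand, $(\mu*u_n)(Q+\Omega_n)\geq\mu(Q)$. The data-processing inequality for the partition of $\T^d$ into $Q+\Omega_n$ and its complement gives
\[
D_n(\mu)\geq\mu(Q)\log\frac1{\lambda(Q+\Omega_n)}-\log2.
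\]
So Corollary~\ref{bounded} forces $\mu(Q)=0$, and hence $\mu(S)=0$.

In general, since $E^u$ is dense in $K$, the intersection of $S$ with a coset of $K$ has Haar measure $0$ or $1$. Let $S'$ be the union of the cosets where it has measure $1$. Then $S'$ is Borel, and $S\triangle S'$ is saturated and $\lambda$-null. Thus $\mu(S)=\mu(S')=\lambda(S')=\lambda(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{keane}\textnormal{(a)}]
We have $\pi_*L^*\nu=(\sigma_Y^{-1})_*\pi_*\nu$ for every $\nu$. So $L^*$ preserves the nonempty compact convex set of probability measures which project to a given invariant measure on $Y$, and has a fixed point in that set. This gives existence.

For uniqueness, we fix a real function $f\in C(\T^d)$, and for $t\in\R$ we define
\[
S_t:=\Big\{x\in\T^d:\limsup_{n\to\infty}\frac1n\sum_{j<n}f(x_j)\leq t\ \text{ for $\PP_x$-almost every path}\Big\}.
\]
This is a Borel set. For $w\in E^u$ we have $A^{-j}w\to0$, so the paths $(x_j)$ and $(x_j-A^{-j}w)$ give the same upper limit. Thus Lemma~\ref{compare}(b) implies that $S_t$ is saturated.

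Suppose that $\mu$ is a $g$-measure. The shift $(x_j)\mapsto(x_{j+1})$ is an invertible transformation of the path space which preserves $\int\PP_x\,d\mu(x)$. The ergodic averages for an invertible transformation and for its inverse have the same limit almost everywhere. So for almost every path, $n^{-1}\sum_{j<n}f(x_j)$ converges to
\[
f^*(x_0):=\lim_{n\to\infty}\frac1n\sum_{j<n}f(\sigma^jx_0).
\]
Hence $S_t$ agrees with $\{f^*\leq t\}$ up to a $\mu$-null set, and Proposition~\ref{saturated} gives
\[
\mu(\{f^*\leq t\})=(\mu*m)(S_t).
\]
The set $S_t$ does not depend on $\mu$, and $\mu*m$ depends only on $\pi_*\mu$. So $\pi_*\mu$ determines the distribution of $f^*$, and hence also $\int f\,d\mu=\int f^*\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{summary}\textnormal{(c)}]
The first sentence follows from \S\ref{sec-char}, Theorem~\ref{keane}(a) and compactness. If $A$ is exact, then $Y$ is a point. Otherwise the Haar measure on $Y$ and the point mass at $0$ are distinct invariant measures.
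\end{proof}

\subsection{Limits of KMS states} We now prove part (d) of Theorem~\ref{summary}. Let $\phi$ be a KMS$_1$ state with $g$-measure $\mu$. By the ergodic theorem, $F:=-\lim_n n^{-1}\log g_n$ exists $\mu$-almost everywhere. It is $\sigma$-invariant and lies between two positive constants. For $\beta>1$ and $f\in C(\T^d)$ we have
\[
\int L_\beta^n(f)F\,d\mu=\int L^n\big(fg_n^{\beta-1}(F\circ\sigma^n)\big)\,d\mu=\int fg_n^{\beta-1}F\,d\mu.
\]
So the measure $\mu_\beta:=(\beta-1)\sum_{n\geq0}L_\beta^{*n}(F\mu)$ satisfies $L_\beta^*\mu_\beta\leq\mu_\beta$, and has density
\[
(\beta-1)F\sum_{n\geq0}g_n^{\beta-1}=(\beta-1)F\sum_{n\geq0}e^{-(\beta-1)n(F+o(1))}
\]
with respect to $\mu$. As $\beta\to1+$, these densities converge to $1$ almost everywhere, and they are uniformly bounded because $\max g<1$. Thus $\mu_\beta/\|\mu_\beta\|\to\mu$.

Let $\phi_\beta$ be the KMS$_\beta$ state corresponding to $\mu_\beta/\|\mu_\beta\|$. Every weak* limit point of $\phi_\beta$ as $\beta\to1+$ is a KMS$_1$ state \cite[Proposition~5.3.23]{br} which restricts to $\mu$, and so equals $\phi$ by Proposition~\ref{charKMS}. Hence $\phi_\beta\to\phi$, and the proof of Theorem~\ref{summary} is complete.

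\section{The rate of convergence}\label{sec-rate}

In this section $A$ is exact and $g$ is H\"older. Then $K=\T^d$, and $A$ is hyperbolic by Proposition~\ref{structure}. The natural extension of $\sigma$ is a topologically mixing Smale space, and is coded by a Markov partition; see \cite{ah} and \cite[Chapter~7]{ru}. So $\log g$ has a unique equilibrium state $\rho$ on $\T^d$. We write $P$ for the pressure of $\log g$, and we need two known properties of $\rho$. The first is the lower Gibbs bound \cite{bo}, and the second is a case of the exponential concentration inequality for Gibbs measures on shifts of finite type \cite{cg}.
\begin{itemize}
\item[(G1)] For each $\epsilon>0$ there is $c_\epsilon>0$ such that, for all $y$ and $n$, the ball
\[
B_n(y,\epsilon):=\{y':\operatorname{dist}(\sigma^jy,\sigma^jy')\leq\epsilon\text{ for }0\leq j\leq n\}
\]
satisfies $\rho(B_n(y,\epsilon))\geq c_\epsilon g_n(y)e^{-nP}$.
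\item[(G2)] If $f$ is a real H\"older function with $\int f\,d\rho=0$, then for every finite real sequence $(s_j)$ we have $\int\exp\big(\sum_js_jf\circ\sigma^j\big)\,d\rho\leq\exp\big(C\sum_js_j^2\big)$.
\end{itemize}
We fix such a function $f$. We first show that a measure with small deficit equidistributes, and then use Proposition~\ref{mainineq} to show that the deficit is usually small.

\begin{lemma}\label{smalldef}
For every $\nu\in P(\T^d)$ and $n\geq1$, we have
\[
\sum_{j<n}\Big|\int L^j(f)\,d\nu\Big|\leq C\sqrt{n(D_n(\nu)+1)}.
\]
\end{lemma}

\begin{proof}
We begin by checking that $P\leq\kappa$. For $\epsilon\in(0,1)$, a packing argument covers $\T^d$ by at most $C\epsilon^{-d}e^{\kappa n}$ translates $a_i+\epsilon\Omega_n$. By \eqref{shadow}, the preimages of the $a_i$ under $\sigma^n$ form an $(n,C\epsilon)$-spanning set. The sum of $g_n$ over this set is the number of the $a_i$, and hence $P\leq\kappa$.

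Let $\Omega':=A^{-n}\Omega_n=B^s+A^{-n}B^u$, and let $u'$ be the uniform measure on $\Omega'$. If $\epsilon$ is small enough, then every point of $B_n(y,\epsilon)$ has the form $y+w$ with $|A^jw|\leq\epsilon$ for $0\leq j\leq n$, and hence lies in $y+\Omega'$. Since $m(\Omega')=N^{-n}e^{-\kappa n}m(\Omega_0)$, property (G1) gives
\[
N^ng_n(y)\leq C\rho(y+\Omega')/m(\Omega').
\]
The left-hand side is the density of $\lambda:=L^{*n}m$, so $\lambda\leq C\rho*u'$.

Let $s_j$ be the sign of $\int L^j(f)\,d\nu$, and put $S:=\sum_{j<n}s_jf\circ\sigma^{n-j}$. By \eqref{shadow}, $S$ varies by at most $C$ on each translate of $\Omega'$. So (G2) implies that
\[
\int e^{tS}\,d\lambda\leq Ce^{Ct^2n}\quad\text{for $0<t\leq1$.}
\]

Now let $(x_j)$ be the walk with $x_0\sim\nu$, let $U\sim u_n$ be independent of it, and put $z_j:=x_j+A^{-j}U$. The sum in the lemma is $\E S(x_n)$, which is at most $\E S(z_n)+C$. The point $z_0=\sigma^nz_n$ has law $\nu*u_n$, and given $z_0$ the law of the path is an average of the measures $\PP_{z_0}^{-U}$. Under $\lambda$, the corresponding laws are $m$ and $\PP_{z_0}$. So the chain rule, convexity and Lemma~\ref{compare}(a) show that the law of $z_n$ has entropy at most $D_n(\nu)+C$ relative to $\lambda$. The variational formula for relative entropy now gives
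\[
t\,\E S(z_n)\leq D_n(\nu)+C+Ct^2n.
\]
We take $t=\min\{1,\sqrt{(D_n(\nu)+1)/n}\}$ and recall that $D_n(\nu)\leq Cn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{keane}\textnormal{(b)}]
We fix $\nu\in P(\T^d)$ and $n\geq1$, write $\nu_t:=L^{*t}\nu$, and define
\[
\bar D(\ell):=\frac1n\sum_{t<n}D_\ell(\nu_t).
\]
We apply Proposition~\ref{mainineq} to $\nu_t$ with $k=i\ell$, using \eqref{weak} for $0\leq i<R$ and \eqref{strong} for $R\leq i<2R$. The right-hand sides telescope, and we get
\[
\sum_{i<R}D_\ell(\nu_{t+i\ell})+(1+c)\sum_{R\leq i<2R}D_\ell(\nu_{t+i\ell})\leq D_{2R\ell}(\nu_t)+C.
\]
Since $0\leq D_\ell\leq C\ell$, shifting $t$ by $i\ell$ changes the average over $t<n$ by at most $C\ell^2/n$. Thus
\[
(2+c)R\,\bar D(\ell)\leq\bar D(2R\ell)+C\quad\text{for $1\leq\ell\leq\sqrt n$.}
\]
We iterate this $J$ times, where $J$ is the least integer with $(2R)^J\ell>\sqrt n$. With $\eta:=\log(1+c/2)/\log(2R)$, we obtain
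\[
\bar D(\ell)\leq C+C\ell(1+c/2)^{-J}\leq C+C\ell\big(\ell/\sqrt n\big)^\eta.
\]
So for $\ell:=\lfloor n^{\eta/(2+2\eta)}\rfloor$ we have $\bar D(\ell)\leq C$.

Now we apply Lemma~\ref{smalldef} to each $\nu_t$, with $\ell$ in place of $n$, and average over $t<n$. The concavity of the square root gives
\begin{equation}\label{rate}
\frac1n\sum_{t<n}\Big|\int L^t(f)\,d\nu\Big|\leq C\sqrt{\frac{\bar D(\ell)+1}{\ell}}+\frac{C\ell}n\leq Cn^{-\delta},
\end{equation}
where $\delta:=\eta/(4+4\eta)$ and $C$ does not depend on $\nu$. Taking $\nu=\mu$ shows that $\int f\,d\mu=0$ for every real H\"older $f$ with $\int f\,d\rho=0$, so $\mu=\rho$. Taking $\nu$ to be a point mass in \eqref{rate} gives the required estimate, after subtracting the mean and passing to real and imaginary parts.
\end{proof}

\section{Bimodules of Baumslag-Solitar type}\label{sec-BS}

Our method also applies to walks which magnify in every direction. We fix coprime integers $p>q\geq2$, take $\sigma$ to be multiplication by $q$ on $\T$, and let $g$ be a weight for $\sigma$. Let $M_{p,q}$ be the right Hilbert module $M_L$ with the new left action $(f\cdot\xi)(t)=f(pt)\xi(t)$. Its Cuntz-Pimsner algebra is generated by a unitary $u$ and an isometry $v$ satisfying the Baumslag-Solitar relation $u^qv=vu^p$, and we define $\gamma$ as before. The KMS states for the gauge actions on algebras of this kind were found in \cite{chr}. The relevant Markov operator is now
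\[
L_{p,q}(f)(x)=\sum_{qt=x}g(t)f(pt).
\]
For $(p,q)=(3,2)$, the walk multiplies $x$ by $3/2$ and adds $0$ or $1/2$, with probabilities depending on $x$.

\begin{prop}\label{BS}
If $g$ satisfies \eqref{dini}, then there is a unique $\mu\in P(\T)$ with $L_{p,q}^*\mu=\mu$, and $\mu$ is equivalent to Lebesgue measure. The system $(\OO(M_{p,q}),\gamma)$ has a unique KMS$_1$ state, and no KMS$_\beta$ state for any other $\beta\in(0,\infty)$.
\end{prop}

\begin{proof}
We run the argument of \S\ref{sec-entropy} with $K=\T$, $E^s=\R$ and $E^u=\{0\}$, and with the number $q/p$ in place of $A$ in the definitions of $\Omega_n$, $z_j$ and $W$. The walk and the sequence $(z_j)$ satisfy $qx_j=px_{j-1}$ and $qz_j=pz_{j-1}$. Their $j$th steps use the weight at points which differ by $q^{-1}(p/q)^{j-1}U$, so Lemma~\ref{compare}(a) holds. Lemma~\ref{spread} holds for multiplication by $q^k$, and Lemma~\ref{fine} is unchanged. In Lemma~\ref{gain} we use the identity
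\[
\sigma^{k-j}(z_k+W)=p^{k-j}z_j+\sigma^{k-j}W.
\]
Multiplication by $p$ is an automorphism of $\ker\sigma$, so when $\tau_j=1$ the point $p^{k-j}z_j$ is uniform on a coset of $\ker\sigma$ determined by $z_{j-1}$. This is all that the proof of the lemma requires. So Proposition~\ref{mainineq} and Corollary~\ref{bounded} hold for $L_{p,q}$. Every Borel set is now saturated, and the first paragraph of the proof of Proposition~\ref{saturated} shows that every stationary measure $\mu$ is absolutely continuous.

Let $L_0$ be the operator $L_{p,q}$ for the constant weight. For each $k$, the measure $\mu=L_{p,q}^{*k}\mu$ is equivalent to $L_0^{*k}\mu$, and an induction using $\gcd(p,q)=1$ shows that $L_0^{*k}\mu$ is invariant under translation by $\ker\sigma^k$. So the set where the density of $\mu$ is positive is essentially invariant under a dense subgroup of $\T$, and has full measure. Thus all stationary measures are equivalent to Lebesgue measure. They form a nonempty compact convex set whose distinct extreme points are mutually singular, so there is exactly one.

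Finally, the calculation in Proposition~\ref{charKMS} identifies the KMS$_\beta$ states of $\OO(M_{p,q})$ with the probability measures $\mu$ such that
\[
\int\sum_{qt=x}g(t)^\beta f(pt)\,d\mu(x)=\int f\,d\mu\quad\text{for $f\in C(\T)$.}
\]
Taking $f=1$ forces $\beta=1$, and then the condition says that $\mu$ is stationary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahr} Z. Afsar, A. an Huef and I. Raeburn, \emph{KMS states on $C^*$-algebras associated to local homeomorphisms}, Internat. J. Math. \textbf{25} (2014), 1450066.

\bibitem{ah} N. Aoki and K. Hiraide, \emph{Topological Theory of Dynamical Systems}, North-Holland, 1994.

\bibitem{ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{bhs} N. Berger, C. Hoffman and V. Sidoravicius, \emph{Non-uniqueness for specifications in $\ell^{2+\epsilon}$}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1342--1352.

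\bibitem{bo} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974), 193--202.

\bibitem{br} O. Bratteli and D.W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, second ed., Springer, 1997.

\bibitem{cg} J.-R. Chazottes and S. Gou\"ezel, \emph{Optimal concentration inequalities for dynamical systems}, Comm. Math. Phys. \textbf{316} (2012), 843--889.

\bibitem{chr} L.O. Clark, A. an Huef and I. Raeburn, \emph{Phase transitions on the Toeplitz algebras of Baumslag-Solitar semigroups}, Indiana Univ. Math. J. \textbf{65} (2016), 2137--2173.

\bibitem{e2} R. Exel, \emph{Crossed-products by finite index endomorphisms and KMS states}, J. Funct. Anal. \textbf{199} (2003), 153--188.

\bibitem{e3} R. Exel, \emph{KMS states for generalized gauge actions on Cuntz-Krieger algebras}, Bull. Braz. Math. Soc. \textbf{35} (2004), 1--12.

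\bibitem{gray} R.M. Gray, \emph{Entropy and Information Theory}, second ed., Springer, 2011.

\bibitem{ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

\bibitem{host} B. Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. \textbf{91} (1995), 419--428.

\bibitem{js} V. Janeiro and R. Saghin, \emph{Inverse SRB measures for endomorphisms on surfaces}, arXiv:2512.09624.

\bibitem{jo} A. Johansson and A. \"Oberg, \emph{Square summability of variations of $g$-functions and uniqueness of $g$-measures}, Math. Res. Lett. \textbf{10} (2003), 587--601.

\bibitem{ke} M. Keane, \emph{Strongly mixing $g$-measures}, Invent. Math. \textbf{16} (1972), 309--324.

\bibitem{kr} A. Kumjian and J. Renault, \emph{KMS states on $C^*$-algebras associated to expansive maps}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2067--2078.

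\bibitem{ln} M. Laca and S. Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

\bibitem{lrr} M. Laca, I. Raeburn and J. Ramagge, \emph{Phase transition on Exel crossed products associated to dilation matrices}, J. Funct. Anal. \textbf{261} (2011), 3633--3664; arXiv:1101.4713.

\bibitem{le} F. Ledrappier, \emph{Principe variationnel et syst\`emes dynamiques symboliques}, Z. Wahrsch. Verw. Gebiete \textbf{30} (1974), 185--202.

\bibitem{lmp} E. Lindenstrauss, D. Meiri and Y. Peres, \emph{Entropy of convolutions on the circle}, Ann. of Math. \textbf{149} (1999), 871--904.

\bibitem{mi} E. Mihailescu, \emph{Approximations for Gibbs states of arbitrary H\"older potentials on hyperbolic folded sets}, arXiv:1006.3699.

\bibitem{ru} D. Ruelle, \emph{Thermodynamic Formalism}, second ed., Cambridge University Press, 2004.

\bibitem{wa} P. Walters, \emph{Ruelle's operator theorem and $g$-measures}, Trans. Amer. Math. Soc. \textbf{214} (1975), 375--387.

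\end{thebibliography}

\end{document}
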